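# A series of simple fractions with Ahlfors currents of every type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a suitable bounded sequence $v_n\in\mathbb C^2$, the series
$$f(z)=\sum_{n\ge1}\frac{v_n}{z-4^n}$$
defines an entire curve in $\mathbb P^1\times\mathbb P^1$ whose Ahlfors currents realize every type of Siu decomposition and a continuum of cohomology classes. The same holds for its Nevanlinna currents. This reproves the main theorems of Huynh and Xie, using one geometric-series estimate, dominated convergence and Cesàro averaging.

## 1. Introduction

### Definitions

Let $X$ be a smooth projective surface with a Hermitian form $\omega$, and let $f:\mathbb C\to X$ be holomorphic and nonconstant. For a smooth 2-form $\varphi$ on $X$, put
$$
S_r(\varphi)=\int_{|z|<r}f^*\varphi,\qquad L(r)=\int_{|z|=r}\|f'\|_\omega\,|dz|,
$$
$$
\widetilde S_r(\varphi)=\int_1^rS_s(\varphi)\,\frac{ds}{s},\qquad \widetilde L(r)=\int_1^rL(s)\,\frac{ds}{s}.
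$$
An *Ahlfors current* of $f$ is a weak limit of $S_r/S_r(\omega)$ along a sequence $r\nearrow\infty$ satisfying the length–area condition $L(r)/S_r(\omega)\to0$. *Nevanlinna currents* are defined in the same way from $\widetilde S_r$ and $\widetilde L$. Both kinds are positive and closed.

By Siu's theorem [S], every positive closed $(1,1)$-current on $X$ can be written uniquely as
$$T=\sum_{i\in I}c_i[D_i]+T_{\rm diff}.$$
Here $I$ is at most countable, $c_i>0$, and the $D_i$ are distinct irreducible curves. The current $T_{\rm diff}$ is positive, closed and *diffuse*: it has no mass on any curve, or equivalently, its generic Lelong number along every irreducible curve is zero.

The *type* of $T$ is $(|I|,\varepsilon)$, where $\varepsilon=0$ if $T_{\rm diff}=0$ and $\varepsilon=1$ otherwise. Only the zero current has type $(0,0)$.

### Previous results

Huynh and Xie [HX, Theorems 1.3 and 1.4, Remark 1.5] proved the following.

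> There is an entire curve that produces infinitely many cohomologically different Ahlfors currents, and Ahlfors currents of every type $(k,\varepsilon)$ with $1\le k\le\infty$. The same holds for Nevanlinna currents.

Their curve lies in a ruled surface over an elliptic curve. It is built from a Weierstrass product over a perturbed subset of a lattice.

I know of three later works. I quote them from memory and have not been able to search the literature. None is used below.

- Xie [X] obtained infinitely many distinct Ahlfors and Nevanlinna currents from one curve in a product of two elliptic curves.
- Wu and Xie [WX] realized all possible cohomology classes by one curve in a complex torus. They also realized all types, including $(0,1)$, by one curve in $\mathbb P^1\times E$ with $E$ elliptic, with control of the coefficients and of the numbers of rational and elliptic components.
- Chen, Fornæss and Xie [CFX] showed that on a compact manifold with the Runge approximation property on discs, a single entire curve generates all Ahlfors currents.

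### The result

From now on $X=\mathbb P^1\times\mathbb P^1\supset\mathbb C^2$, with any Hermitian form $\omega$. Consider the compact set
$$K=\{(1,0),\,(0,1)\}\cup\{(1,t):1\le t\le2\}\subset\mathbb C^2 .$$
For $v\in K$, let $C_v$ be the closure in $X$ of the line $\mathbb Cv$. These are pairwise distinct smooth rational curves. The two isolated points of $K$ give $\mathbb P^1\times\{0\}$ and $\{0\}\times\mathbb P^1$. The segment gives the smooth family of graphs of the automorphisms $x\mapsto tx$ of $\mathbb P^1$. Hence $v\mapsto\int_{C_v}\varphi$ is continuous on $K$ for every smooth 2-form $\varphi$.

Let $\mathcal P$ be the space of probability measures on $K$, which is compact and metrizable in the weak topology. For $\mu\in\mathcal P$, define the positive closed current
$$T_\mu=\int_K[C_v]\,d\mu(v).$$
It depends continuously on $\mu$, and $T_\mu(\omega)\ge\min_{v\in K}\int_{C_v}\omega>0$.

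For any sequence $(v_n)$ in $K$, both coordinates of
$$f(z)=\sum_{n\ge1}\frac{v_n}{z-4^n}\tag{1}$$
are meromorphic on $\mathbb C$, and at least one has a pole. So (1) defines a nonconstant holomorphic map $f:\mathbb C\to X$.

**Theorem.** *There is a sequence $(v_n)$ in $K$ for which the curve (1) has the following properties.*

1. *Its Ahlfors currents are exactly the currents $T_\mu/T_\mu(\omega)$ with $\mu\in\mathcal P$. So are its Nevanlinna currents.*
2. *These currents realize every type $(k,\varepsilon)\ne(0,0)$, where $0\le k\le\infty$.*
3. *They realize a continuum of pairwise non-proportional cohomology classes.*

This contains the Huynh–Xie statement in full. It also gives the type $(0,1)$ and an exact list of the currents of the curve.

The main novelty is formula (1) and the short proof it allows. Near its $n$-th pole, $f$ sweeps out approximately one copy of $C_{v_n}$. The limit currents therefore record the statistics of the sequence $(v_n)$, which we are free to choose.

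**Credit.** The idea that each special point of the plane contributes one rational curve, and that the distribution of these curves governs the Siu decomposition, comes from [HX]. Prescribing a function near widely separated points goes back to Birkhoff [B]. Lemma 3 is the standard block construction of sequences with maximally oscillating averages (compare [DGS]).

## 2. Each pole contributes one curve

In Sections 2 and 3, $(v_n)$ is an arbitrary sequence in $K$. Put
$$r_n=2\cdot4^n,\qquad A_n=\{r_{n-1}\le|z|\le r_n\}.$$
The annulus $A_n$ contains only the pole $4^n$. Constants implied by $\lesssim$ depend only on $\omega$ and on the test form $\varphi$.

**Lemma 1.** *The areas $\int_{A_n}f^*\omega$ for $n\ge1$ and the lengths $L(r)$ for $r\ge2$ are bounded. For every smooth 2-form $\varphi$,*
$$\int_{A_n}f^*\varphi-\int_{C_{v_n}}\varphi\longrightarrow0\qquad(n\to\infty).\tag{2}$$

*Proof.* The translate $B_n=A_n-4^n$ contains the disc $|w|\le4^n/2$ and lies in the disc $|w|\le3\cdot4^n$. On $B_n$, write
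$$f_n(w):=f(4^n+w)=\frac{v_n}{w}+e_n(w).$$
If $z\in A_n$ and $k\ne n$, then $|z-4^k|\ge\frac14\max(4^k,4^n)$. Summing over $k\neq n$ in (1) and in its derivative gives, on $B_n$,
$$|e_n|\lesssim n\,4^{-n},\qquad |e_n'|\lesssim n\,16^{-n}\le8^{-n}\lesssim(1+|w|)^{-3/2}.\tag{3}$$

Each coordinate of $f_n$ has the form $g=c/w+e$, where $c\in\{0\}\cup[1,2]$ and $e$ is a coordinate of $e_n$. Since $|e|\lesssim1$, we have $1+|c/w|^2\lesssim1+|g|^2$. Hence, for $w\ne0$,
$$\frac{|g'|}{1+|g|^2}\lesssim\frac{c/|w|^2}{1+|c/w|^2}+|e'|=\frac{c}{|w|^2+c^2}+|e'|\lesssim(1+|w|)^{-3/2}.$$
As $X$ is compact, $\omega$ is comparable to the product of the spherical metrics. Therefore
$$\|f_n'(w)\|_\omega\lesssim(1+|w|)^{-3/2}\qquad(w\in B_n).\tag{4}$$

*Areas.* The square of the right side of (4) is integrable on $\mathbb C$, so the areas are bounded.

*Lengths.* For $r_{n-1}\le r\le r_n$ and $|\theta|\le\pi$,
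$$|re^{i\theta}-4^n|\ge2\sqrt{4^nr}\,|\sin(\theta/2)|\ge r|\theta|/\pi .$$
With $s=r\theta$, (4) gives $L(r)\lesssim\int_{\mathbb R}(1+|s|/\pi)^{-3/2}\,ds<\infty$.

*The limit.* Since $K$ is compact, it suffices to prove (2) along subsequences on which $v_n$ converges to some $v\in K$. The map $\gamma(w)=v/w$ sends $\mathbb C^*$ biholomorphically onto $C_v$ minus two points. Each fixed $w\neq0$ lies in $B_n$ for large $n$, and (3) gives $f_n(w)\to\gamma(w)$ and $f_n'(w)\to\gamma'(w)$ in $\mathbb C^2$.

So the density of $\mathbf 1_{B_n}f_n^*\varphi$ converges pointwise on $\mathbb C^*$ to that of $\gamma^*\varphi$. By (4), its modulus is $\lesssim(1+|w|)^{-3}$. Dominated convergence yields
$$\int_{A_n}f^*\varphi\longrightarrow\int_{\mathbb C^*}\gamma^*\varphi=\int_{C_v}\varphi=\lim\int_{C_{v_n}}\varphi .\qquad\blacksquare$$

## 3. Averaging

Define probability measures on $K$ by
$$\mu_N=\frac1N\sum_{n=1}^N\delta_{v_n},\qquad\widetilde\mu_N=\frac{2}{N(N+1)}\sum_{n=1}^Nn\,\mu_n .$$

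**Lemma 2.** *The Ahlfors currents of $f$ are exactly the currents $T_\mu/T_\mu(\omega)$ with $\mu$ a subsequential limit of $(\mu_N)$. The same holds for Nevanlinna currents, with $(\widetilde\mu_N)$ in place of $(\mu_N)$.*

*Proof.* Fix $\varphi$, let $r\to\infty$, and define $N$ by $r_N\le r<r_{N+1}$. Up to null sets, the disc $|z|<r$ consists of the disc $|z|<2$, the annuli $A_1,\dots,A_N$ and part of $A_{N+1}$. The first and last pieces contribute $O(1)$ to $S_r(\varphi)$, by the area bound. Summing (2) therefore gives
$$S_r(\varphi)=\sum_{n=1}^N\int_{C_{v_n}}\varphi+o(N)=N\big(T_{\mu_N}(\varphi)+o(1)\big).\tag{5}$$
Each interval $[r_n,r_{n+1}]$ has measure $\log4$ for $ds/s$. Integrating (5), we get
$$\widetilde S_r(\varphi)=\log4\sum_{n=1}^Nn\,T_{\mu_n}(\varphi)+o(N^2)=\frac{N(N+1)\log4}{2}\big(T_{\widetilde\mu_N}(\varphi)+o(1)\big).\tag{6}$$

Taking $\varphi=\omega$ shows that $S_r(\omega)\gtrsim N$ and $\widetilde S_r(\omega)\gtrsim N^2$ for large $r$. Lemma 1 gives $L(r)=O(1)$ and $\widetilde L(r)=O(N)$. So both length–area conditions hold along every sequence $r\to\infty$.

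By (5) and (6), in the weak sense,
$$\frac{S_r}{S_r(\omega)}-\frac{T_{\mu_N}}{T_{\mu_N}(\omega)}\to0,\qquad\frac{\widetilde S_r}{\widetilde S_r(\omega)}-\frac{T_{\widetilde\mu_N}}{T_{\widetilde\mu_N}(\omega)}\to0 .$$
The lemma follows, because $\mathcal P$ is compact and $\mu\mapsto T_\mu/T_\mu(\omega)$ is continuous. $\blacksquare$

## 4. Choosing the residues

**Lemma 3.** *There is a sequence $(v_n)$ in $K$ such that every $\mu\in\mathcal P$ is a subsequential limit of both $(\mu_N)$ and $(\widetilde\mu_N)$.*

*Proof.* Let $d$ be a metric defining the topology of $\mathcal P$. To a finite word $(u_1,\dots,u_p)$ with letters in $K\cap\mathbb Q^2$, attach the measure $\frac1p\sum_i\delta_{u_i}$. These measures are dense in $\mathcal P$. List the words as $W_1,W_2,\dots$, each occurring infinitely often, and let $\nu_j$ be the measure attached to $W_j$.

Put $M_0=0$, and suppose the first $M_{j-1}$ terms of the sequence have been chosen. Continue them by repeating $W_j$ periodically. For this continuation $\mu_n\to\nu_j$, so there is $m_j>M_{j-1}$ with $d(\mu_n,\nu_j)<1/j$ for all $n\ge m_j$. Keep the first $M_j=jm_j$ terms and pass to $j+1$. The resulting sequence satisfies
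$$d(\mu_n,\nu_j)<1/j\qquad(m_j\le n\le M_j).$$

Given $\mu\in\mathcal P$, let $j\to\infty$ along a subsequence with $\nu_j\to\mu$. Then for every continuous function $h$ on $K$, we have $\int h\,d\mu_n\to\int h\,d\mu$ uniformly for $m_j\le n\le M_j$. In particular $\mu_{M_j}\to\mu$. The terms with $n<m_j$ have total weight at most $j^{-2}$ in the average $\widetilde\mu_{M_j}$, so also $\widetilde\mu_{M_j}\to\mu$. $\blacksquare$

## 5. Proof of the theorem

Take $(v_n)$ from Lemma 3. **Part 1** then follows from Lemma 2.

**Part 2.** Split $\mu\in\mathcal P$ into its atoms and its atomless part $\mu'$. Then
$$T_\mu=\sum_{v\text{ atom of }\mu}\mu(\{v\})\,[C_v]+\int_K[C_v]\,d\mu'(v).\tag{7}$$
Let $D$ be an irreducible curve. The set $C_v\cap D$ is finite for all but at most one $v$. So the mass of the last term of (7) on $D$ is
$$\int_K\operatorname{Area}_\omega(C_v\cap D)\,d\mu'(v)=0 .$$
Thus (7) is the Siu decomposition of $T_\mu$. It has one curve for each atom of $\mu$, and its diffuse part is nonzero exactly when $\mu'\ne0$.

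Let $\lambda$ be Lebesgue measure on the segment $\{1\}\times[1,2]$. Given $(k,\varepsilon)\ne(0,0)$, let $\mu$ be the probability measure proportional to
$$\sum_{i=1}^{k}2^{-i}\,\delta_{(1,\,1+1/i)}+\varepsilon\lambda .$$
Then $T_\mu/T_\mu(\omega)$ has type $(k,\varepsilon)$.

**Part 3.** For $0\le s\le1$ and $\mu=s\,\delta_{(1,0)}+(1-s)\,\delta_{(0,1)}$, we have
$$T_\mu=s\,[\mathbb P^1\times\{0\}]+(1-s)\,[\{0\}\times\mathbb P^1].$$
The classes of these two curves form a basis of $H^2(X,\mathbb R)$. So different values of $s$ give non-proportional classes, and these remain non-proportional after normalization. $\blacksquare$

**Remark.** The curve $f$ is Zariski dense, since the closure of its image contains the support of each Ahlfors current, hence every $C_v$.

## 6. Comparison with earlier proofs

The proof in [HX] needs upper and lower bounds for a canonical product at its critical order, several area estimates by Jensen's formula, a separate argument excluding mass on horizontal curves, and a five-case placement of the zeros. The later constructions [X, WX, CFX], as I recall them, obtain the curve as a limit of inductively chosen holomorphic maps, with approximation errors, areas and lengths controlled at every stage. They also prove further results on other targets, which I do not claim here.

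In the present proof the curve is a single series with poles fixed in advance. All the analysis is in Lemma 1, which holds for every choice of residues in $K$. No holomorphic approximation, canonical product, Jensen formula or Ahlfors lemma is needed, and Siu's theorem serves only to define the types. Since the limit currents are computed exactly, all types are read off at once from (7).
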